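\documentclass[a4paper,12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Mr}{\mathcal{M}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\nf}{\mathfrak{n}}

\title{Higher non-formality of Milnor fibers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For each $q\ge1$ we exhibit an arrangement whose Milnor fiber is $q$-formal but not $(q+1)$-formal, in the least possible dimension. We also show that Milnor fibers of arrangements carry non-trivial Massey products of every length on classes of every degree $p\ge2$, and that their formality is not determined by the intersection lattice.
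\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a product of $d$ pairwise non-proportional linear forms on $\Cb^{n+1}$. It defines a hyperplane arrangement $\Ar$ in $\Pb^n$, with complement $M$, and the Milnor fiber $F=f^{-1}(1)$ is a cyclic cover of $M$ of degree $d$. The space $M$ is formal \cite{Br73}. Zuber \cite{Z10} proved that $F$ is not $1$-formal for the Ceva arrangement $(x^3-y^3)(x^3-z^3)(y^3-z^3)$. Suciu \cite{S26a} extended this to arrangements with two reduced $3$-multinets, one of which has a base point of multiplicity one. In these examples the obstruction lies in the fundamental group. Obstructions of higher degree have been constructed for weighted homogeneous polynomials which do not define arrangements \cite{FdB11,S26b}, and Suciu asks whether the Milnor fiber of an arrangement can carry a non-trivial Massey product on classes of degree two (\cite{S26b}, Question 2.6).

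Recall that a space $X$ is $q$-formal if its algebra of differential forms is joined to its cohomology by morphisms inducing isomorphisms in degrees $\le q$ and monomorphisms in degree $q+1$. Its characteristic and resonance varieties in degree $j$ are
$$V^j(X)=\{\Lr\in H^1(X,\Cb^*),\ H^j(X,\Lr)\neq0\},$$
$$R^j(X)=\{x\in H^1(X,\Cb),\ H^j(H^\bullet(X,\Cb),x\cup)\neq0\}.$$
For a $1$-formal space, $R^1(X)$ is the tangent cone $TC_1V^1(X)$ \cite{DPS09}, and Zuber's theorem says that this equality fails in his example.

A $q$-formal space with no cohomology in degrees $\ge q+2$ is formal \cite{M10}. Hence an $(n-1)$-formal Milnor fiber of dimension $n$ is formal. Our first result is that $n-1$ can never be lowered. Zuber's theorem is the corresponding statement for $n=2$.

\begin{thm}\label{degree}
For every $n\ge3$, the following arrangement in $\Pb^n$ has a Milnor fiber which is $(n-2)$-formal but not $(n-1)$-formal. In {\rm(ii)} and {\rm(iii)} we put $z_{2k}=z_0$.
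\begin{enumerate}
\item[(i)] For $n=3$: $\ f=\prod_{1\le i<j\le4}(z_i^3-z_j^3)$.
\item[(ii)] For $n=2k\ge4$: $\ f=t(t^2-z_k^2)\prod_{i=1}^{2k}(z_i-z_{i-1})\prod_{0<i<2k}z_i$.
\item[(iii)] For $n=2k-1\ge5$: $\ f=\prod_{i=1}^{2k}(z_i-z_{i-1})\prod_{0<i<2k,\ i\neq k}z_i$.
\end{enumerate}
Moreover, for $n\ge4$ we have $R^{n-1}(F)\neq TC_1V^{n-1}(F)$.
\end{thm}

The arrangements (iii) are graphic: the graph is a wheel with two opposite spokes deleted. The next theorem answers Suciu's question, which is the case $p=2$.

\begin{thm}\label{massey}
Let $k\ge3$, $p\ge2$ and $n=k(p-1)+2$. There are an arrangement in $\Pb^n$ and classes $a_1,\dots,a_k\in H^p(F,\Qb)$ such that the Massey product $\langle a_1,\dots,a_k\rangle$ is defined and does not contain $0$.
\end{thm}

This product lies in $H^n(F)$, so the dimension is again the least possible. Finally, the sufficient condition of \cite{S26a} is combinatorial, and one may hope for a combinatorial condition which is also necessary. There is none.

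\begin{thm}\label{lattice}
There are two real arrangements of $28$ hyperplanes in $\Pb^8$, with isomorphic intersection lattices, such that the Milnor fiber of one is formal and that of the other is not.
\end{thm}

We do not claim that $8$ is minimal here. Section \ref{general} contains the general tools, and the three theorems are proved in Sections \ref{exdegree}, \ref{exmassey} and \ref{exlattice}.

\section{Local systems on the complement}\label{general}

\subsection{}\label{facts}
For $\lambda^d=1$, let $L_\lambda$ be the rank one local system on $M$ with monodromy $\lambda$ around every hyperplane. The eigenspace decomposition of the monodromy $h:F\to F$ is
$$H^\bullet(F,\Cb)=\bigoplus_{\lambda^d=1}H^\bullet(M,L_\lambda).$$
Formality and $1$-formality may be tested over $\Cb$, see \cite{SW19}. We use the following known facts.
\begin{itemize}
\item[(a)] The algebra generated by the forms $d\log(\ell/\ell')$, for linear factors $\ell,\ell'$ of $f$, maps isomorphically onto $H^\bullet(M,\Cb)$ \cite{Br73}. We call it the Brieskorn algebra of $M$.
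\item[(b)] If $H^j(M,L_\lambda)=0$ for all $\lambda\neq1$ and $j\le q$, then $F$ is $q$-formal \cite{DP11}.
\item[(c)] Restriction to a generic linear subspace $\Pb^{n'}\subset\Pb^n$, $n'\ge2$, is bijective on $H^j(M,\Lr)$ for $j<n'$ and injective for $j=n'$, for every local system $\Lr$ \cite{HL73}.
\item[(d)] For $\lambda\neq1$, the classes in $H^1(M,L_\lambda)\subset H^1(F,\Cb)$ have weight one (\cite{DP11}, Theorem 4.1).
\end{itemize}
We also use that a non-trivial rank one local system on a smooth connected affine curve has cohomology only in degree one. The first lemma is Zuber's weight argument (\cite{Z10}, Lemma 5), in any degree.

\begin{lemme}\label{weight}
If $\lambda\neq1$, $x\in H^1(M,L_\lambda)$ and $b\in H^j(M,L_{\bar\lambda})$, then $x\cup b=0$.
\end{lemme}
\begin{proof}
The product has weight at most $1+2j$. It lies in $H^{j+1}(M,\Cb)$, which is pure of weight $2j+2$.
\end{proof}

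\subsection{}
For $x\in H^1(F,\Cb)$, let $\Er_x$ be the rank one local system of $\Cb[[s]]$-modules with monodromy $\gamma\mapsto e^{s\,x(\gamma)}$. The following consequence of formality is well known, see for instance \cite{KP14}.

\begin{lemme}\label{lift}
If $F$ is formal and $x\cup b=0$, with $b\in H^j(F,\Cb)$, then $b$ is the reduction modulo $s$ of a class in $H^j(F,\Er_x)$.
\end{lemme}
\begin{proof}
The cohomology of $\Er_x$ is computed by $\Omega^\bullet(F)[[s]]$ with differential $d\pm sx$. The minimal model of $F$ maps quasi-isomorphically to $\Omega^\bullet(F)$ and to $H^\bullet(F,\Cb)$, and $x$ is represented in it by a cocycle. By the $s$-adic filtration, both maps remain quasi-isomorphisms after twisting by $\pm sx$. In the twisted complex $H^\bullet(F,\Cb)[[s]]$, the element $b$ is a cocycle.
\end{proof}

\begin{prop}\label{test}
Let $L=L_\lambda$ satisfy $H^{j-1}(M,L)=0$ and $H^j(M,L)\neq0$, and let $x\in H^1(M,\Cb)$.
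\begin{enumerate}
\item[(i)] If $\dim H^j(M,L\otimes\exp(sx))$ is constant for small $s$, then $x\cup H^j(M,L)=0$.
\item[(ii)] If $x\cup H^j(M,L)=0$ and $H^j(M,L\otimes\exp(sx))=0$ for small $s\neq0$, then $F$ is not formal.
\end{enumerate}
\end{prop}
\begin{proof}
The cochains of a finite CW model of $M$ with coefficients in $L\otimes\exp(sx)$ form a complex of free $\Cb\{s\}$-modules. After removing acyclic summands, its terms are $H^i(M,L)\otimes\Cb\{s\}$ and its differential is $\pm s\,x\cup$ modulo $s^2$. The term of degree $j-1$ is zero, so $H^j(M,L\otimes\exp(sx))$ is the kernel of the differential $D(s)$ in degree $j$. In case (i) we get $D(s)=0$. In case (ii), $D$ is injective over $\Cb[[s]]$, so $H^j(M,L\otimes\Er_x)=0$. This is the $\lambda$-component of $H^j(F,\Er_x)$, and Lemma \ref{lift} shows that $F$ is not formal.
\end{proof}

\subsection{}
Put $S=\Cb\setminus\{0,1\}$ and
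$$W=\{y\in S^m,\ y_1\cdots y_m=1\}.$$
For $\alpha,\beta\in(\Cb^*)^m$, let $\Lr_i$ be the rank one local system on $S$ with monodromy $\alpha_i$ along a small circle around $0$ and $\beta_i$ along a large one, both counterclockwise. Let $\Lr(\alpha,\beta)=\Lr_1\boxtimes\dots\boxtimes\Lr_m$. The next proof uses the method of multiplicative convolution of Katz \cite{K90} and Gabber--Loeser \cite{GL96}, and its last step is a classical argument on hypergeometric groups \cite{BH89}.

\begin{prop}\label{wheel}
Suppose that $m\ge3$ and $\alpha_i\neq\beta_i$ for all $i$. Then $H^j(W,\Lr(\alpha,\beta))=0$ for $j<m-2$. The space $H^{m-2}(W,\Lr(\alpha,\beta))$ has dimension one if $\beta$ is a permutation of $\alpha$, and is zero otherwise.
\end{prop}
\begin{proof}
Let $\rho:S^m\to\Cb^*$ be the product map, and $K=R\rho_*\Lr(\alpha,\beta)[m]$. If $i_c$ is the inclusion of a point $c\in\Cb^*$, then, since $\rho$ is a submersion,
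\begin{equation}\label{costalk}
H^j(\rho^{-1}(c),\Lr(\alpha,\beta))=H^{j+2-m}(i_c^!K).
\end{equation}

We first show that $K$ is perverse. Let $\Cb_\tau$ be the rank one local system on $\Cb^*$ with monodromy $\tau$. Each $\Lr_i\otimes\Cb_\tau$ is non-trivial around $1$. By the K\"unneth formula, $H^\bullet(\Cb^*,K\otimes\Cb_\tau)$ is therefore one-dimensional and concentrated in degree $0$, for every $\tau$.

Now let $Q$ be any perverse sheaf on $\Cb^*$. The cohomology of $Q\otimes\Cb_\tau$ lies in degrees $-1$ and $0$. It is non-zero in degree $-1$ exactly when $\Cb_{1/\tau}[1]\subset Q$, which happens for finitely many $\tau$. The Euler characteristic $\chi(Q)$ is the total dimension of the vanishing cycles of $Q$, so it is zero exactly when $Q$ is a shifted local system. In particular, the spectral sequence of the perverse cohomology sheaves of $K\otimes\Cb_\tau$ has two adjacent columns and degenerates. Taking $\tau$ generic, we see that ${}^pH^j(K)$ is a shifted local system for $j\neq0$. If it were non-zero, it would contribute to $H^j(\Cb^*,K\otimes\Cb_\tau)$ for a suitable $\tau$.

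So $K$ is perverse, $\chi(K)=1$, and $K$ has no subobject $\Cb_\tau[1]$. All its composition factors are of the form $\Cb_\tau[1]$, except for one factor $Q$ with $\chi(Q)=1$, and $Q$ must be a subobject. By inclusion and exclusion on the conditions $y_i=1$, the Euler characteristic of $\rho^{-1}(c)$ is $(-1)^{m-1}m$ for $c\neq1$, and $(-1)^{m-1}(m-1)$ for $c=1$. By (\ref{costalk}), the unique singular point of $Q$ is $1$.

Next we claim that the monodromies of $K$ along a small and a large circle have eigenvalues $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$ respectively. Choose a smooth complete toric variety dominating $(\Pb^1)^m$ on which $\rho$ extends to a morphism to $\Pb^1$. The complement of $S^m$ in it has normal crossings. By A'Campo's formula with coefficients (\cite{D04}, Section 6.1), the zeta function of the monodromy of the fibers of $\rho$ near $0$ is the product of the factors $(1-\mu_ET^{m_E})^{\chi(E^\circ)}$. Here $E$ runs over the components of $\rho^{-1}(0)$, $m_E$ is the multiplicity of $E$, $\mu_E$ is the monodromy around $E$, and $E^\circ$ is the complement in $E$ of the other boundary components. If the ray of $E$ has at least two non-zero coordinates, then $E^\circ$ has a factor $\Cb^*$ and $\chi(E^\circ)=0$. For the $i$-th coordinate ray we have $E^\circ=S^{m-1}$, $m_E=1$ and $\mu_E=\alpha_i$. Since the generic fiber has cohomology in a single degree, the claim follows at $0$, and likewise at $\infty$.

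There are two possibilities for $Q$. If $Q$ is the skyscraper sheaf $\delta_1$, then $K/Q$ is a shifted local system on $\Cb^*$, and $\beta$ is a permutation of $\alpha$.

Otherwise $Q$ is the intermediate extension of an irreducible local system on $S$, whose monodromies $g_0,g_\infty$ along the two circles differ by an operator of rank one. They have no common eigenvalue. Indeed, suppose that $g_0v=\mu v$ with $v\neq0$, and that $\mu$ is an eigenvalue of $g_\infty$. If $g_\infty v=\mu v$, irreducibility forces rank one and $g_0=g_\infty$, which is false. If not, the image of $g_\infty-\mu$ contains that of $g_\infty-g_0$, so it is a proper non-zero invariant subspace, which is also false. The other composition factors contribute the same eigenvalues at $0$ and $\infty$, so $\beta$ is not a permutation of $\alpha$ in this case.

We conclude by (\ref{costalk}), since $i_1^!K$ lies in degrees $\ge0$ and $H^0(i_1^!K)=\mathrm{Hom}(\delta_1,K)$.
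\end{proof}

\subsection{}\label{coord}
Put $y_i=z_i/z_{i-1}$, with indices modulo $m$. This identifies $W$ with the complement in $\Pb^{m-1}$ of the hyperplanes $z_i=z_{i-1}$ and $z_i=0$. The monodromies of $\Lr(\alpha,\beta)$ around them are $\beta_i/\alpha_i$ and $\alpha_i/\beta_{i+1}$ respectively. Solving recursively, one sees that every rank one local system on $W$ is of the form $\Lr(\alpha,\beta)$.

\begin{lemme}\label{spokes}
Let $m=2k\ge4$. Let $W'\supset W$ be the complement of the arrangement obtained by omitting the hyperplane $z_0=0$, or both $z_0=0$ and $z_k=0$. If a rank one local system $\Lr$ on $W'$ is non-trivial around every hyperplane $z_i=z_{i-1}$, then $H^j(W',\Lr)=H^j(W,\Lr)$ for $j\le m-2$.
\end{lemme}
\begin{proof}
Where exactly one of $z_0,z_k$ vanishes, we get strata $S^{m-2}$ of codimension one. Where both vanish, we get a stratum $S^{m-4}\times\Cb^*$ of codimension two. The coordinates on the factors $S$ are among the $y_i$, so $\Lr$ is non-trivial on these factors. By the K\"unneth formula and the Thom isomorphism, the cohomology with supports in each stratum vanishes in degrees $<m$.
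\end{proof}

\section{Examples in every dimension}\label{exdegree}

This section proves Theorem \ref{degree}. By \cite{M10}, it suffices to prove that $F$ is $(n-2)$-formal and not formal, together with the assertion on the tangent cone.

\subsection{}\label{high}
Let $n\ge4$ and $m=2k$. In case (iii), $M$ is the space $W'$ of Lemma \ref{spokes} with both hyperplanes omitted. In case (ii), $M=W'\times C$, where only $z_0=0$ is omitted and $C=\Cb\setminus\{0,\pm1\}$ has coordinate $t/z_k$. This is a parallel connection, used here as in \cite{DS14} to adjust a multiplicity: the factor of $L_\lambda$ on $W'$ has monodromy $\lambda^4$ around $z_k=0$, and its factor on $C$ has monodromy $\lambda$ around $0$ and $\pm1$.

Proposition \ref{wheel} and Lemma \ref{spokes} give $H^j(M,L_\lambda)=0$ for $\lambda\neq1$ and $j\le n-2$. So $F$ is $(n-2)$-formal.

Note that $d$ is even. For $u=(u_1,u_2,u_{m-1},u_m,c)\in\Cb^5$, put $u_i=0$ for the other indices $i$, and
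$$(\alpha_i,\beta_i)=(e^{u_i},-e^c)\quad\text{for }1\le i\le k,\qquad(\alpha_i,\beta_i)=(-e^c,e^{u_i})\quad\text{for }k<i\le m.$$
We have $\alpha_m=\beta_1$, and also $\alpha_k=\beta_{k+1}$ if $k\ge3$. By \ref{coord}, $\Lr(\alpha,\beta)$ extends to $W'$. In case (ii), take its product with the local system on $C$ with monodromy $-e^c$ around $0$ and $\pm1$. In both cases we obtain a local system on $M$ of the form $L_{-1}\otimes\exp(x(u))$, where $x(u)\in H^1(M,\Cb)$ depends linearly on $u$.

For small $u$, Proposition \ref{wheel} computes its cohomology in degree $n-1$. If $(u_{m-1},u_m)$ is a permutation of $(u_1,u_2)$, the dimension is $2$ in case (ii) and $1$ in case (iii). Otherwise it is $0$. By Proposition \ref{test} (i), the non-zero space $H^{n-1}(M,L_{-1})$ is annihilated by $x(1,0,1,0,2)$ and by $x(0,1,1,0,0)$. It is therefore annihilated by their difference
$$x=x(1,-1,0,0,2).$$
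But $H^{n-1}(M,L_{-1}\otimes\exp(sx))=0$ for small $s\neq0$. By Proposition \ref{test} (ii), $F$ is not formal.

Since $H^{n-2}(M,L_{-1})=0$, we have also shown that $x\in R^{n-1}(F)$. For any $\lambda$ with $\lambda^d=1$, including $\lambda=1$, the factor of $L_\lambda\otimes\exp(sx)$ on $W$ has parameters of the form $\alpha_i^0e^{sa_i}$, $\beta_i^0e^{sb_i}$, where
$$a=(1,-1,0,\dots,0,2,\dots,2),\qquad b=(2,\dots,2,0,\dots,0),$$
with $k$ entries equal to $2$ in each. We have $a_i\neq b_i$ for all $i$, and $b$ is not a permutation of $a$. For small $s\neq0$ the same then holds for the parameters, and the factor on $C$ is non-trivial. Summing over $\lambda$, we get $H^{n-1}(F,\exp(sx))=0$ for small $s\neq0$. The set $V^{n-1}(F)$ is a finite union of translated subtori \cite{BW15}, so $x\notin TC_1V^{n-1}(F)$.

\subsection{}
Let $n=3$. Put $\zeta=e^{2i\pi/3}$, $Z_i=z_i^3$ and
$$u=(Z_1-Z_2)(Z_3-Z_4),\qquad v=(Z_1-Z_4)(Z_2-Z_3).$$
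Then $f=uv(u+v)$. As in \cite{Z10}, the pencil $\phi=-u/v:M\to S$ lifts to a map $\tilde\phi=(u,v)$ from $F$ to the curve $\tilde S=\{uv(u+v)=1\}$, an elliptic curve with three punctures. Let $\eta$ be a non-zero holomorphic form on this elliptic curve, and let $\eta'$ be an algebraic form on $\tilde S$ cohomologous to $\bar\eta$. We use the same letters for their pull-backs to $F$.

The characteristic polynomial of $h$ on $H^1(F,\Cb)$ is $(T-1)^{17}(T^2+T+1)$, by \cite{D19}, Theorem 1.5. So, if $B$ is the Brieskorn algebra of $M$, the space of closed forms $V=B^1\oplus\Cb\eta\oplus\Cb\eta'$ maps isomorphically onto $H^1(F,\Cb)$.

\begin{lemme}
$F$ is $1$-formal.
\end{lemme}
\begin{proof}
The algebra of forms generated by $V$ has zero differential, and maps both to $\Omega^\bullet(F)$ and to $H^\bullet(F,\Cb)$. It suffices to show that its exact $2$-forms are zero. Since $\eta\wedge\eta'=0$, such a form is $\beta+x\wedge\eta+y\wedge\eta'$, with $\beta\in B^2$ and $x,y\in B^1$. The classes of the three terms have distinct eigenvalues, so each of them vanishes. In particular $\beta=0$.

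The form $x\wedge\eta$ is a holomorphic logarithmic form, and such forms inject into cohomology (\cite{De71}, 3.2.13). So $x\wedge\eta=0$. This means that $x$ belongs to $E=\{x\in B^1,\ x\wedge d\log\phi=0\}$. Under $B^1=H^1(M,\Cb)$, the space $E$ is defined over $\Qb$. Conjugating the equation $[y]\cup[\eta']=0$, we find in the same way that $\bar y\in E$. Hence $y\in E$ and $y\wedge\eta'=0$.
\end{proof}

\begin{lemme}\label{fiber}
There is a class $b\in H^2(M,L_\zeta)$ which is non-zero on every fiber of $\tilde\phi$.
\end{lemme}
\begin{proof}
Let $M_0\subset\Pb^2$ be the complement of the Ceva arrangement in the variables $z_1,z_2,z_3$, and let $\psi=-(Z_1-Z_2)/(Z_2-Z_3):M_0\to S$. Let $L_S$ be the local system on $S$ with monodromy $\zeta$ around $0,1,\infty$. The systems $L_\zeta$ on $M$ and on $M_0$ are $\phi^*L_S$ and $\psi^*L_S$.

For fixed $z_1,z_2,z_3$, the function $\phi$ is a M\"obius function of $Z_4$, which sends $Z_1,Z_2,Z_3,\infty$ to $\infty,1,0,\psi$. Hence the quotient of $M$ by the action of the cube roots of unity on $z_4$ is $M'=(M_0\times S)\setminus\Gamma$, where $\Gamma$ is the graph of $\psi$. Consider the Gysin sequence
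$$H^2(M',L_S)\stackrel{res}{\longrightarrow}H^1(M_0,L_\zeta)\longrightarrow H^3(M_0\times S,L_S).$$
The second map is the cup product with the class
$$[\Gamma]\in H^2(M_0\times S,L_{\bar\zeta}\boxtimes L_S)=H^1(M_0,L_{\bar\zeta})\otimes H^1(S,L_S).$$
It vanishes by Lemma \ref{weight} applied to $M_0$, so the residue map is onto.

The map $\psi$ is a fiber bundle, whose fibers are smooth cubics minus nine points. By the Leray sequence, the kernel of the restriction of $H^1(M_0,L_\zeta)$ to any fiber is the line $H^1(S,L_S)$. On the other hand $\dim H^1(M_0,L_\zeta)=2$, see \cite{Z10}. Choose $a$ outside this line, and $b'\in H^2(M',L_S)$ with residue $a$. For every $c\in S$, the restriction of $b'$ to $(M_0\setminus\psi^{-1}(c))\times\{c\}$ has non-zero residue along $\psi^{-1}(c)$.

Let $b$ be the pull-back of $b'$ to $M$. By transfer, it is non-zero on $\phi^{-1}(c)$ and on the preimage of this set in $F$. That preimage consists of three fibers of $\tilde\phi$, permuted transitively by $h$. As $b$ is an eigenvector, it is non-zero on each.
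\end{proof}

Let $\xi\in H^1(\tilde S,\Cb)$ be the class of $\eta$ or of $\bar\eta$, chosen so that $x=\tilde\phi^*\xi$ lies in $H^1(M,L_{\bar\zeta})$. Then $x\cup b=0$ by Lemma \ref{weight}. Suppose that $F$ is formal, and lift $b$ to $H^2(F,\Er_x)$ by Lemma \ref{lift}. Choose a loop $\gamma$ with $\xi(\gamma)\neq0$ in a Zariski open subset of $\tilde S$ over which $\tilde\phi$ is a fiber bundle. Let $g$ be the monodromy along $\gamma$ on the second cohomology of the fiber. The lift of $b$ restricts on this fiber to a vector $b(s)$, with coefficients in $\Cb[[s]]$, such that $g\,b(s)=e^{\pm s\xi(\gamma)}b(s)$. It is non-zero by Lemma \ref{fiber}. This is impossible, because the eigenvalues of $g$ are constants. Theorem \ref{degree} is proved.

\section{Examples with Massey products}\label{exmassey}

\subsection{}
Fix $k$, $p$ and $n$ as in Theorem \ref{massey}, and an integer $N>n$. Take $r=k(p-1)$ variables $w_\nu$, divided into $k$ blocks of $p-1$ variables. Put
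$$A_c=\{1,\dots,c\}\quad\text{for }1\le c<k,\qquad A_k=\{2,\dots,k\}.$$
Let $Z_c$ be the union of the hyperplanes $w_\nu=0$ whose block belongs to $A_c$. Choose distinct primes $e_1,\dots,e_k$, and put
$$e=e_1\cdots e_k,\qquad e(w)=\prod_{c\,:\,w\in Z_c}e_c.$$
Let $m_\nu$ be the product of the $e_c$ such that the block of $\nu$ belongs to $A_c$. Consider the sets
$$\Sigma_1=\prod_\nu\{0,\dots,m_\nu-1\},\qquad\Sigma_2=\Big\{v\in\{0,\dots,e\}^r,\ \sum_\nu v_\nu\not\equiv0\bmod(e+1)\Big\},$$
and the polynomials
$$g_i(t,w)=\prod_{v\in\Sigma_i}(t-v\cdot w),\qquad f=\prod_{a=1}^Ng_1(t_a,w)\,g_2(t'_a,w).$$
The polynomial $f$ defines an arrangement in $\Pb^{r+2N-1}$, and $e$ divides its degree $d$. The hyperplanes $w_\nu=0$ do not belong to it. We write $Z_c$ also for the corresponding subsets of $M$ and $F$.

For $\lambda^d=1$, let $Z_\lambda\subset M$ be the set where $\lambda^{e(w)}=1$. If the order of $\lambda$ is $\prod_{c\in J}e_c$, then $Z_\lambda=\bigcap_{c\in J}Z_c$. If $\lambda^e\neq1$, then $Z_\lambda$ is empty.

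\begin{lemme}\label{gcd}
For every $w$, the greatest common divisor of the multiplicities of the roots of $g_1(\cdot,w)$ and of $g_2(\cdot,w)$ is $e(w)$. Moreover, $H^j(M\setminus Z_\lambda,L_\lambda)=0$ for $j<N$.
\end{lemme}
\begin{proof}
Let $U=\{\nu,\ w_\nu=0\}$. All multiplicities for $g_1$ are divisible by $\prod_{\nu\in U}m_\nu$. This value is attained: choose a real linear form on $\Cb$ which is non-zero on every non-zero $w_\nu$, and take the root where it is largest. This settles the case $U=\emptyset$. If $U\neq\emptyset$, any choice of the $v_\nu\in\{0,\dots,e\}$, $\nu\notin U$, extends to exactly $e(e+1)^{|U|-1}$ elements of $\Sigma_2$. By the same argument, this number is the greatest common divisor for $g_2$. As $e$ is square-free and prime to $e+1$, the greatest common divisor of the two numbers is $e(w)$.

For the second assertion we may replace $M\setminus Z_\lambda$ by its cone, which is its product with $\Cb^*$. Stratify the space of the $w$ by the coincidences among the roots. Over each stratum the cone is a fiber bundle, whose fiber is a product of $2N$ punctured lines. If $\lambda^{e(w)}\neq1$, the local system is non-trivial on at least $N$ of them, so the fiber has no cohomology in degrees $<N$. The Leray and Gysin sequences give the result.
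\end{proof}

\subsection{}
For $w\in Z_c$, the polynomial $f$ is the $e_c$-th power of a product of monic polynomials in the $t_a,t'_a$, which depends continuously on $w$. On $Z_c\subset F$ this product is a locally constant function, whose values are $e_c$-th roots of unity, and $h$ multiplies it by $e^{2i\pi/e_c}$. Extend it to a smooth function $\theta_c:F\to\Cb$ which is locally constant near $Z_c$. By averaging, we may assume that $\theta_c\circ h=e^{2i\pi/e_c}\theta_c$ on $F$.

Let $P_c=\Cb[\theta_c,d\theta_c]$ be the algebra of polynomial forms in one variable, and let $\af_c$ be the ideal generated by $\theta_c^{e_c}-1$ and $d\theta_c$. Put $P=P_1\otimes\dots\otimes P_k$. For $I\subset\{1,\dots,k\}$, let $\af_I\subset P$ be the product of the ideals generated by the $\af_c$, $c\in I$, with $\af_\emptyset=P$. Let $B_I$ be the Brieskorn algebra of $M_I=M\setminus\bigcup_{c\in I}Z_c$, and put
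$$\Mr=\sum_IB_I\otimes\af_I\ \subset\ B_{\{1,\dots,k\}}\otimes P.$$
The elements of $\af_I$ define forms on $F$ which vanish near $\bigcup_{c\in I}Z_c$. So we have a morphism of differential graded algebras $\Mr\to\Omega^\bullet(F)$.

\begin{lemme}\label{model}
This morphism is an isomorphism on cohomology in degrees $<N$.
\end{lemme}
\begin{proof}
As a complex, $P_c$ is the direct sum of $\Cb\cdot1$, of the complexes $\langle\theta_c^\sigma,d(\theta_c^\sigma)\rangle$ for $0<\sigma<e_c$, and of the acyclic complex $Q_c$ spanned by $(\theta_c^{e_c}-1)\Cb[\theta_c]$ and its differentials. The ideal $\af_c$ is spanned by $Q_c$ and the $d(\theta_c^\sigma)$. We get a decomposition of $\Mr$, in which the summands with a factor $Q_c$ are acyclic. The others are indexed by the sequences $\sigma$ with $0\le\sigma_c<e_c$. They are
$$\Mr_\sigma=\bigoplus_{I\subset J}B_I\cdot\prod_{c\in I}d(\theta_c^{\sigma_c})\prod_{c\in J\setminus I}\theta_c^{\sigma_c},\qquad J=\{c,\ \sigma_c\neq0\}.$$
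Each $\Mr_\sigma$ maps to an eigenspace $\Omega^\bullet(M,L_\lambda)$, where $\lambda$ has order $\prod_{c\in J}e_c$, and every $\lambda$ with $\lambda^e=1$ occurs once. The remaining eigenspaces have no cohomology in degrees $<N$, by Lemma \ref{gcd}.

Fix $\sigma$. We may replace $B_I$ by $\Omega^\bullet(M_I)$ without changing the cohomology. We then have the global sections of a \v Cech complex $\Kr$ of fine sheaves on $M$, with terms the direct images of the $\Omega^\bullet_{M_I}$, $I\subset J$, and our map comes from a morphism $\Kr\to\Omega^\bullet_M(L_\lambda)$. The complex $\Kr$ is acyclic outside $Z_\lambda$. Its terms with $I\neq\emptyset$ have no cohomology with supports in $Z_\lambda$, since $M_I\cap Z_\lambda=\emptyset$. Hence $H^\bullet(\Mr_\sigma)=H^\bullet_{Z_\lambda}(M,\Cb)$.

Near $Z_\lambda$, the $d\theta_c$ with $c\in J$ vanish. There the morphism is the projection on the term $I=\emptyset$, followed by multiplication by the flat nowhere vanishing section $\prod_{c\in J}\theta_c^{\sigma_c}$. So the map in cohomology is
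$$H^\bullet_{Z_\lambda}(M,\Cb)\simeq H^\bullet_{Z_\lambda}(M,L_\lambda)\longrightarrow H^\bullet(M,L_\lambda).$$
It is bijective in degrees $<N$, by Lemma \ref{gcd}.
\end{proof}

\subsection{}
We use the matrix description of Massey products, see \cite{M69,Dw75}. Let $\nf$ be the algebra of strictly upper triangular matrices with indices $0,\dots,k$, where the elementary matrix $E_{ij}$ has degree $-(j-i)(p-1)$. Given classes $a_1,\dots,a_k$ of degree $p$ in a differential graded algebra $A$, consider the elements $b\in A\otimes\nf$ of total degree one whose entries $(c-1,c)$ are given representatives of the $a_c$. Up to harmless signs, $\langle a_1,\dots,a_k\rangle$ is defined if the equation
\begin{equation}\label{mc}
db+b^2=0
\end{equation}
can be solved modulo the corner $E_{0k}$, and contains $0$ if it can be solved exactly. These properties do not depend on the representatives. They are unchanged by a morphism which is bijective on cohomology in degrees $<n$ and injective in degree $n$.

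Note that $t_1$ divides $f$. Put $\omega_\nu=\frac1{2i\pi}d\log(w_\nu/t_1)$, and let $\Omega_j$ be the product of the $\omega_\nu$ in the block $j$. Put
$$\xi_j=\Omega_j\otimes E_{j-1,j},\qquad\varphi_c=\frac1{e_c}\big(1+\theta_c+\dots+\theta_c^{e_c-1}\big),\qquad a_c=[\Omega_c\,d\varphi_c].$$
The $\xi_j$ have total degree zero. Near $Z_c$, the function $\varphi_c$ is locally constant with values $0$ and $1$.

\begin{lemme}\label{defined}
The classes $a_c$ belong to $H^p(F,\Qb)$, and their Massey product is defined over $\Qb$.
\end{lemme}
\begin{proof}
If $i\le j$ and $(i,j)\neq(1,k)$, then $\{i,\dots,j\}\subset A_j$. Therefore
$$b=\sum_{i\le j,\ (i,j)\neq(1,k)}(-1)^{j-i}\varphi_i\cdots\varphi_{j-1}\,d\varphi_j\ \xi_i\cdots\xi_j$$
belongs to $\Mr\otimes\nf$. The Leibniz rule shows that it solves (\ref{mc}) modulo the corner.

Up to sign, $a_c$ is obtained from $[\Omega_c]\in H^{p-1}(F\setminus Z_c,\Qb)$ by applying the coboundary to $H^p_{Z_c}(F,\Qb)$, keeping the component supported where $\theta_c=1$, and forgetting supports. So it is rational. For a rational defining system, take a fine triangulation of $F$ compatible with the hyperplanes $w_\nu=0$. Replace $\varphi_c$ by a rational piecewise linear function with the same values near $Z_c$. Replace $\omega_\nu$ by a rational piecewise polynomial form which is closed, and represents the same class, outside a smaller neighborhood of $w_\nu=0$. The same formula then applies.
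\end{proof}

\begin{lemme}\label{nonzero}
The product $\langle a_1,\dots,a_k\rangle$ does not contain $0$, even over $\Cb$.
\end{lemme}
\begin{proof}
Otherwise, by Lemma \ref{model}, equation (\ref{mc}) has a solution $b\in\Mr\otimes\nf$ whose first superdiagonal is $\sum_c d\varphi_c\,\xi_c$.

Let $\Lambda$ be the exterior algebra on the $\omega_\nu$. It is the cohomology of the small torus $\{t_a=t_a'=1,\ |w_\nu|=\delta\}$, which lies in a polydisc contained in $M$. Restriction to this torus maps $B_I$ into the subalgebra of $\Lambda$ generated by the blocks in $\bigcup_{c\in I}A_c$. Next, let $\theta_c$ run along the segment from $e^{2i\pi/e_c}$ to $1$, so that $\varphi_c$ goes from $0$ to $1$. We obtain a morphism
$$\Mr\longrightarrow\Omega^\bullet([0,1]^k)\otimes\Lambda.$$
An element of its image restricts to a scalar at each vertex of the cube. On an edge of direction $c$, it involves only the blocks in $A_c$.

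Write the image of $b$ as $b^0+b^1+\cdots$, according to the degree of forms on the cube. The entries of $b^0$ have positive degree in $\Lambda$, so they vanish at the vertices. From $db^0+b^0b^1+b^1b^0=0$ we deduce, one superdiagonal at a time, that $b^0=0$. Hence $db^1+(b^1)^2=0$. Thus $b^1$ is a flat connection on the cube, with values in the nilpotent algebra $(\Lambda\otimes\nf)^0$.

Its holonomy along an edge of direction $c$ involves only the blocks in $A_c$, and equals $1+\xi_c$ up to higher superdiagonals. Let $J_c\subset\Lambda$ be the ideal generated by the first $c$ blocks, with $J_0=0$. For $c<k$, this holonomy is exactly $1+\xi_c$ modulo $J_{c-1}$. Indeed, only the $p-1$ generators of the block $c$ remain, and the higher entries have degree at least $2(p-1)$.

For $v\in\{0,1\}^{k-1}$, let $H(v)$ be the holonomy from $(v,0)$ to $(v,1)$. If $v_c=1$ and $v'$ is obtained from $v$ by setting $v_c=0$, flatness gives
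\begin{equation}\label{square}
(1+\xi_c)H(v)\equiv H(v')(1+\xi_c)\pmod{J_{c-1}}.
\end{equation}
We claim that, for $1\le c<k$ and $v_1=\dots=v_c=1$, the row $c$ of $H(v)-1$ vanishes modulo $J_c$. The annihilator of $\Omega_c$ in $\Lambda/J_{c-1}$ is $J_c/J_{c-1}$, so it suffices to show that
$$\xi_c\,(H(v)-1)\equiv0\pmod{J_{c-1}}.$$
For $c=1$, note that $H(v)$ and $H(v')$ do not involve the first block, since $1\notin A_k$. So (\ref{square}) gives $H(v)=H(v')$ and $\xi_1(H(v)-1)=(H(v')-1)\xi_1$. The right side is zero, because the column $0$ of $H(v')-1$ is zero. For $c>1$, the rows $c-1$ of $H(v)$ and $H(v')$ are both that of the identity modulo $J_{c-1}$, by induction. Comparing the rows $c-1$ in (\ref{square}) proves the claim.

Take $c=k-1$ and $v=(1,\dots,1)$. The entry $(k-1,k)$ of $H(v)$ is $\Omega_k$, which does not belong to $J_{k-1}$. This is a contradiction.
\end{proof}

It remains to restrict the arrangement to a generic $\Pb^n$. By \ref{facts} (c), the conclusions of Lemmas \ref{defined} and \ref{nonzero} are preserved. Theorem \ref{massey} is proved.

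\section{Two examples with the same lattice}\label{exlattice}

\subsection{}
We begin with a pair of line arrangements, distinguished by the holonomy of a local system around a triangle. This invariant is due to Artal Bartolo, Florens and Guerville-Ball\'e \cite{AFG17}. Guerville-Ball\'e and Viu-Sos \cite{GV19} found real pairs which it distinguishes, with characters of order two. We give a pair of the same kind for which the verification needs no computer.

Let $T$ be the triangle $xyz=0$ in $\Pb^2$. A triple $(a,b,c)$ with $abc=1$ determines the line $\alpha x+\beta y+\gamma z=0$ with $(\beta/\gamma,\gamma/\alpha,\alpha/\beta)=(a,b,c)$. The three entries determine its intersections with the three sides of $T$. Take six algebraically independent real numbers $v_{ij}=v_{ji}$, $1\le i<j\le4$, and a sign $\varepsilon=\pm1$. Put
$$a_1=a_2=v_{12}^2,\qquad b_1=b_3=v_{13}^2,\qquad c_1=c_4=v_{14}^2,$$
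$$a_3=a_4=v_{34}^2,\qquad b_2=b_4=v_{24}^2,\qquad c_2=c_3=v_{23}^2,$$
and let $r_1=\varepsilon v_{12}v_{13}v_{14}$ and $r_i=\prod_{j\neq i}v_{ij}$ for $i>1$. Then $r_i^2=a_ib_ic_i$. For each $i$, consider the group of three lines
$$(a_i,\ b_i/r_i,\ c_i/r_i),\qquad(a_i/r_i,\ b_i,\ c_i/r_i),\qquad(a_i/r_i,\ b_i/r_i,\ c_i).$$
These twelve lines are distinct. They meet each side of $T$ in six points, with exactly two of the lines through each point. Let $f_0$ be the product of their equations and $M_0$ their complement. Let $L_0$ be the local system on $M_0$ with monodromy $-1$ around each line.

\begin{lemme}\label{pair}
The fifteen lines $xyzf_0=0$ have the same lattice for both values of $\varepsilon$. We have $H^0(M_0,L_0)=H^1(M_0,L_0)=0$. The space $H^0(M_0\cap T,L_0)$ has dimension one if $\varepsilon=1$, and is zero if $\varepsilon=-1$.
\end{lemme}
\begin{proof}
The field automorphism $v_{ij}\mapsto-v_{ij}$ changes the signs of $r_i$ and $r_j$, and fixes the other parameters. Any three of the fifteen lines avoid some group $i$. If $i=1$, they do not depend on $\varepsilon$. Otherwise $v_{1i}\mapsto-v_{1i}$ exchanges their two versions. So their concurrency does not depend on $\varepsilon$.

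No three of the twelve lines are concurrent. If they form a group, two of them meet on $T$, where no third one passes. Otherwise one of them, $\ell$, is the only one in its group $i$, and some group $j$ is avoided. The automorphism $v_{ij}\mapsto-v_{ij}$ fixes the other two lines, and moves $\ell$ to a different line meeting $\ell$ on $T$. A common point would therefore lie on $T$, which is again impossible. So the twelve lines are in general position, and $\pi_1(M_0)$ is abelian. As $L_0$ is non-trivial, its $H^0$ and $H^1$ vanish.

On each side of $T$, the polynomial $f_0$ is a square, so $L_0$ is trivial there. It is trivial on $M_0\cap T$ exactly when the three square roots can be chosen to agree at the vertices. On $x=0$, a square root is proportional to $\prod_a(ay+z)$, where $a$ runs over the six values of the first entry. The ratio of its values at $(0,1,0)$ and $(0,0,1)$ is the product of these six values. The other sides are similar. With $D=\prod_{i<j}v_{ij}^2$, the holonomy around $T$ is thus
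$$D\cdot\prod_{i=1}^4\frac{a_ib_ic_i}{r_i^3}=\frac{D}{r_1r_2r_3r_4}=\varepsilon.\qedhere$$
\end{proof}

\subsection{}
Let $M^\varepsilon\subset\Pb^5$ be the complement of the $18$ hyperplanes defined by
$$f^\varepsilon=f_0(x,y,z)\,(t_1^2-x^2)(t_2^2-y^2)(t_3^2-z^2).$$
Their lattice does not depend on $\varepsilon$. Indeed, in any set of these linear forms, a single form $t_1\pm x$ adds one to the rank, while the pair $t_1+x$, $t_1-x$ adds one to the rank and adjoins $x$ to the forms in $x,y,z$. The same holds for $t_2$ and $t_3$, and Lemma \ref{pair} applies.

\begin{lemme}\label{jump}
We have $H^j(M^\varepsilon,L_{-1})=0$ for $j\le3$. The space $H^4(M^\varepsilon,L_{-1})$ has dimension one if $\varepsilon=1$, and is zero if $\varepsilon=-1$.
\end{lemme}
\begin{proof}
Let $\pi:M^\varepsilon\to M_0$ be the projection. Outside $T$, it is a bundle whose fiber is a product of three twice punctured lines. The twisted cohomology of the first of these is spanned by $dt_1/\sqrt{t_1^2-x^2}$. This class is flat, since its residue at infinity is constant. The same holds for the two others, so $R\pi_*L_{-1}=L_0[-3]$ outside $T$.

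Over a small polydisc centered at a point of $T$, say with $x=0$, the space $M^\varepsilon$ has a direct factor $\{(x,t_1),\ |x|<\delta,\ t_1\neq\pm x\}$. This factor is homotopy equivalent to a torus, on which the local system is non-trivial. So the stalks of $R\pi_*L_{-1}$ vanish along $T$, and
$$H^j(M^\varepsilon,L_{-1})=H^{j-3}(M_0,M_0\cap T;L_0).$$
The exact sequence of the pair and Lemma \ref{pair} give the result.
\end{proof}

\subsection{}
Let $f_4$ be the polynomial of Theorem \ref{degree} (ii) for $n=4$, written in five new variables. It has ten factors. Let $M_4\subset\Pb^4$ be its complement, and let $x\in H^1(M_4,\Cb)$ now denote the class constructed in \ref{high}.

The product $f^\varepsilon f_4$ defines $28$ real hyperplanes in $\Pb^{10}$, whose lattice does not depend on $\varepsilon$. Their complement is $M=M^\varepsilon\times M_4\times\Cb^*$, and $L_\lambda$ has monodromy $\lambda^{18}$ on the last factor. So $L_\lambda$ is acyclic unless $\lambda=\pm1$. Moreover,
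$$H^\bullet(M,L_{-1})=H^\bullet(M^\varepsilon,L_{-1})\otimes H^\bullet(M_4,L_{-1})\otimes H^\bullet(\Cb^*,\Cb),$$
where the middle factor begins in degree $3$. Restrict both arrangements to a generic real $\Pb^8$. The two sections have isomorphic lattices.

For $\varepsilon=-1$, Lemma \ref{jump} gives $H^j(M,L_\lambda)=0$ for $j\le7$ and $\lambda\neq1$. By \ref{facts} (b) and (c), the Milnor fiber of the section is $7$-formal. It is affine of dimension $8$, hence formal by \cite{M10}.

For $\varepsilon=1$, we have $H^6(M,L_{-1})=0$ and
$$H^7(M,L_{-1})=H^4(M^\varepsilon,L_{-1})\otimes H^3(M_4,L_{-1})\neq0.$$
By \ref{high}, this space is annihilated by $x$, and $H^7(M,L_{-1}\otimes\exp(sx))=0$ for small $s\neq0$. These properties pass to the section, by \ref{facts} (c). By Proposition \ref{test} (ii), its Milnor fiber is not formal. Theorem \ref{lattice} is proved.

\end{document}
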